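# A short proof that the better bandit algorithm wins under SoftMax competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mansour, Slivkins and Wu study two bandit algorithms that compete for users. Their main technical theorem says that, when users respond smoothly to quality, an algorithm with slightly smaller regret eventually attracts each user with probability above one half. We give a half-page proof. Users' choices depend only on the marginal laws of the two sample sizes, so we may couple the sample sizes to move together. The theorem then follows by taking the expectation of one pointwise inequality. The proof needs weaker hypotheses, gives a better constant, and avoids an incorrect tail estimate in the original argument. A short supplement shows that both technical assumptions of the theorem can be dropped.

## 1. The model and the known result

Two principals run bandit algorithms on the same instance, drawn from a known prior, with rewards in $[0,1]$ and mean rewards $\mu_a$. The *Bayesian instantaneous regret* of algorithm $i$ is

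$$b_i(n)=\mathbb E\big[\max_a\mu_a\big]-\mathbb E[\text{reward of algorithm $i$ at its $n$-th step}]\in[0,1].$$

As in [1], the algorithms are defined for an infinite horizon and are *monotone*: $b_1$ and $b_2$ are non-increasing.

In each round $t=1,2,\dots$, a new agent chooses a principal, and only that principal's algorithm takes a step. Let $n_i(t)$ be the number of agents before round $t$ who chose principal $i$, and put

$$R_i(t)=\mathbb E\,b_i(n_i(t)+1),\qquad \Delta_t=R_2(t)-R_1(t).$$

Thus $\Delta_t$ is principal 1's advantage in expected reward, written $\mathrm{PMR}_1(t)-\mathrm{PMR}_2(t)$ in [1]. Agent $t$ chooses principal 1 with probability

$$p_t=f(\Delta_t),$$

where $f:[-1,1]\to[0,1]$ is a non-decreasing *response function*. Agents observe no earlier choices or rewards. Hence the $p_t$ are deterministic numbers and the choices are independent.

Write $\varepsilon_0=f(-1)$. The function $f$ is *SoftMax* if it is bounded away from $0$ and $1$, has $f(0)=\frac12$, and satisfies $c_0\le f'\le c_0'$ on $[-\delta_0,\delta_0]$ for some constants $c_0,c_0',\delta_0>0$.

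Algorithm 1 *weakly dominates* algorithm 2 if, for some $\alpha,\beta\in(0,\frac12)$ and some positive integer $n_0$, we have $b_1((1-\beta)n)<(1-\alpha)b_2(n)$ for all $n\ge n_0$. However $(1-\beta)n$ is rounded, monotonicity then gives

$$b_1(m)<(1-\alpha)\,b_2(n)\qquad\text{for all integers } n\ge n_0,\ m\ge(1-\beta)n. \tag{D}$$

The following is the principal theorem of Section 6 of [1], which the authors call the most technical result of their paper.

> **SoftMax theorem (Mansour, Slivkins and Wu).** Let $f$ be SoftMax and let algorithm 1 weakly dominate algorithm 2. Assume also that
>
> (a) $b_1(n)\to0$;
>
> (b) $b_2(n)\ge\frac4\alpha\exp\big(-\min\{\varepsilon_0,\frac18\}\,n/12\big)$ for all large $n$.
>
> Then, for all large $t$,
> $$p_t\ge\tfrac12+\tfrac14c_0\,\alpha\,b_2(t). \tag{1}$$

Inequality (1) tacitly assumes that $\alpha b_2(t)/4\le\delta_0$, since nothing is assumed about the slope of $f$ beyond $\delta_0$. We make this explicit below. Section 4 shows that doing so is necessary.

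The proof in [1] has two phases. A first Chernoff bound gives a time $T_1$ after which $p_t$ is at least nearly $\frac12$. A second Chernoff bound and a count of agents give a time $T_1+T_2$ after which $n_1(t)>(1-\beta)n_2(t)$ with high probability. Each phase has its own failure probability and its own conditional estimate of $\Delta_t$. The journal version, by Aridor, Mansour, Slivkins and Wu [2, Theorem 4.19], retains the two-phase approach. I know of no other proof.

## 2. What is new

The main contribution is a short proof of the following statement.

**Theorem 1.** *Let $f$ be non-decreasing and continuous at $0$, with $f(0)=\frac12$ and $f(-1)>0$. Assume (D), and assume $b_2(n)\ge0.8^n$ for all large $n$. Then*

$$\Delta_t\ge(\alpha-o(1))\,b_2(t). \tag{2}$$

*In particular, if $f$ is SoftMax, then for all large $t$,*

$$p_t\ge\tfrac12+c_0\min\big\{\tfrac14\alpha\,b_2(t),\ \delta_0\big\}. \tag{3}$$

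Assumption (b) implies $b_2(n)\ge e^{-n/96}\ge0.8^n$, so Theorem 1 contains the SoftMax theorem. Assumption (a) is not needed. By (2), the factor $\frac14$ in (3) may be replaced by any constant below $1$.

The proof has no phases or thresholds and cites no concentration theorem. Its two devices are classical: coupling by common uniform variables (see [4]), and bounding an indicator by an exponential (see [3]). Step 1 is a qualitative form of the first phase of [1]. The new idea is to replace the true, perfectly anticorrelated sample sizes by copies that move together.

A separate argument in Section 5 removes the lower bound on $b_2$ as well.

**Theorem 2.** *If $f$ is SoftMax, then (D) alone implies (2) and (3).*

## 3. Proof of Theorem 1

Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Define

$$X_s=\mathbf 1\{U_s<p_s\},\quad Y_s=\mathbf 1\{U_s<1-p_s\},\qquad A_t=1+\sum_{s<t}X_s,\quad B_t=1+\sum_{s<t}Y_s.$$

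Then $A_t$ has the law of $n_1(t)+1$, and $B_t$ has the law of $n_2(t)+1$. Since $B_t\le t$,

$$R_1(t)=\mathbb E\,b_1(A_t),\qquad R_2(t)=\mathbb E\,b_2(B_t)\ge b_2(t).$$

**Step 1: $\liminf p_t\ge\frac12$.** Since $p_s\ge f(-1)>0$, we have $A_t\to\infty$ almost surely. By bounded convergence, $R_1(t)\to\lim b_1$. By (D), $R_2(t)\ge\lim b_2\ge\lim b_1$. So $\liminf\Delta_t\ge0$. The claim follows because $f$ is non-decreasing and continuous at $0$.

**Step 2: a pointwise inequality.** Put $z=2^{1/\beta}$. For all positive integers $m,n$,

$$b_1(m)\le(1-\alpha)\,b_2(n)+z^{\,n_0+(1-\beta)n-m}.$$

If the exponent is non-negative, this holds because $b_1\le1$. Otherwise $m\ge(1-\beta)(n+n_0)$, and (D) gives $b_1(m)\le(1-\alpha)b_2(n+n_0)\le(1-\alpha)b_2(n)$.

**Step 3: take expectations.** Substitute $(m,n)=(A_t,B_t)$. The variables $W_s=z^{(1-\beta)Y_s-X_s}$ are independent, so

$$R_1(t)\le(1-\alpha)R_2(t)+z^{\,n_0-\beta}\prod_{s<t}\mathbb E\,W_s.$$

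If $X_s=1$, then $W_s\le z^{-\beta}=\frac12$. If $X_s=Y_s=0$, then $W_s=1$. The remaining case is $p_s\le U_s<1-p_s$. It has probability $(1-2p_s)^+$, and there $W_s\le z$. Hence

$$\mathbb E\,W_s\le\tfrac12p_s+(1-p_s)+z\,(1-2p_s)^+.$$

By Step 1, $\limsup\mathbb E\,W_s\le\frac34$. The product is therefore $o(0.8^t)$, and

$$\Delta_t\ge\alpha R_2(t)-o(0.8^t). \tag{4}$$

Since $R_2(t)\ge b_2(t)\ge0.8^t$ for large $t$, this proves (2). A SoftMax function satisfies $f(x)\ge\frac12+c_0\min\{x,\delta_0\}$ for $x\ge0$, so (3) follows. ∎

## 4. Two remarks on the original

Neither remark is used in the proofs. Both refer to the November 2017 text of [1].

### The minimum in (3) loses nothing

Inequality (3) is exactly (1) whenever $\alpha b_2(t)/4\le\delta_0$. This holds for all large $t$ if $b_2\to0$, and for all $t$ if $\delta_0\ge\frac18$. In every case, (3) gives (1) verbatim with the constant $c_0\min\{1,8\delta_0\}$, which is also an admissible choice of $c_0$ in the definition of SoftMax.

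For an arbitrary admissible $c_0$, the minimum cannot be removed. Take two arms with deterministic rewards, with $\mu_1$ uniform on $[0,1]$ and $\mu_2=0.4$.

- Algorithm 1 plays arm 1 once and then plays the better arm. So $b_1(n)=0$ for $n\ge2$.
- Algorithm 2 always plays arm 1. So $b_2\equiv\mathbb E(0.4-\mu_1)^+=0.08$.

Weak dominance, (a) and (b) all hold with $\alpha=\beta=0.4$. The function $f(x)=1/(1+e^{-600x})$ is SoftMax with $\delta_0=1/600$, $c_0=100$ and $c_0'=150$. Read literally, (1) would assert $p_t\ge1.3$.

### Why the coupling matters

The proof in [1] asserts that $\Pr[n_1(t)\le(1-\beta)n_2(t)]$ is eventually at most

$$q_2(t)=\exp\big(-(\tfrac12-\beta_1)(1-\beta/5)^2\,t/3\big),\qquad\text{where }\beta_1\le\beta/20.$$

In particular, $q_2(t)\le e^{-t/8}$. This estimate fails whenever both regrets tend to $0$. In that case $p_t\to\frac12$, so every sequence of $t$ choices has probability $2^{-t}e^{o(t)}$, uniformly over sequences. Put $x=(1-\beta)/(2-\beta)$. Stirling's formula gives

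$$\Pr[n_1(t)\le(1-\beta)n_2(t)]=e^{-(I+o(1))t},\qquad I=x\ln(2x)+(1-x)\ln(2-2x).$$

Using $\ln u\le u-1$, we get $I\le(1-2x)^2=\big(\frac{\beta}{2-\beta}\big)^2<\frac19$.

The slip is harmless for polynomially decaying regret, but correcting the exponent does not recover the theorem under (b). For $\beta=0.1$ we have $I\le1/361$, whereas (b) allows $b_2(t)$ of order $e^{-t/96}$ when $\varepsilon_0\ge\frac18$. The failure probability then exceeds the gain $\alpha b_2(t)$.

Under our coupling, a fluctuation that starves one algorithm also starves the other. This is why the exponential rate in (4) does not depend on $\beta$.

## 5. Proof of Theorem 2

Inequality (4) was derived without any lower bound on $b_2$. It gives $\Delta_t\ge-0.8^t$ for large $t$. Since $f'\le c_0'$ near $0$, the numbers $d_s=(1-2p_s)^+$ are summable. Fix $\eta\in(0,1)$ and choose a positive integer $\tau$ with

$$\prod_{s\ge\tau}(1+d_s)\le1+\eta,\qquad\prod_{s\ge\tau}(1-d_s)\ge1-\eta.$$

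In the definitions of $X_s$ and $Y_s$, replace $p_s$ by $0$ for $s<\tau$, and by $\min\{p_s,\frac12\}=(1-d_s)/2$ for $s\ge\tau$. This can only decrease $A_t$ and increase $B_t$.

After this change, each of the strings $(X_s)_{\tau\le s<t}$ and $(Y_s)_{\tau\le s<t}$ takes every value with probability between $(1-\eta)2^{-(t-\tau)}$ and $(1+\eta)2^{-(t-\tau)}$. So, with $S\sim\mathrm{Bin}(t-\tau,\frac12)$,

$$R_1(t)\le(1+\eta)\,\mathbb E\,b_1(1+S),\qquad R_2(t)\ge(1-\eta)\,\mathbb E\,b_2(\tau+S).$$

Fix an integer $k\ge\max\{n_0,\tau/\beta\}$. If $S\ge k$, then $1+S\ge(1-\beta)(\tau+S)$. Hence (D) gives

$$\mathbb E\,b_1(1+S)\le(1-\alpha)\,\mathbb E\,b_2(\tau+S)+\Pr[S<k].$$

As $t\to\infty$, we have $\Pr[S<k]=o(\Pr[S=k])$, because $\binom Nj=o\big(\binom Nk\big)$ for $j<k$. Also,

$$\mathbb E\,b_2(\tau+S)\ge b_2(\tau+k)\Pr[S=k],$$

and $b_2(\tau+k)>0$ by the strict inequality in (D). Thus $\Pr[S<k]=o(\mathbb E\,b_2(\tau+S))$, and

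$$\limsup_{t\to\infty}\frac{R_1(t)}{R_2(t)}\le(1-\alpha)\,\frac{1+\eta}{1-\eta}.$$

Letting $\eta\to0$ gives $\Delta_t\ge(\alpha-o(1))R_2(t)$. This implies (2) and (3) as before. ∎

## Appendix: the other two response models

The headline theorems of [1] for its other two models already have short proofs. For completeness we derive them in the notation of Section 3, following the ideas of [1].

**HardMax&Random.** *Suppose $\varepsilon_0>0$, and suppose that $b_1(\varepsilon_0n/2)<b_2(n)/2$ and $b_2(n)>4e^{-\varepsilon_0n/12}$ for all $n\ge n_0$. Then $\Delta_t>b_2(t)/4$ for all $t\ge n_0$. In particular, if $f=1-\varepsilon_0$ on $(0,1]$, then $p_t=1-\varepsilon_0$ for all $t\ge n_0$.*

*Proof.* Let $t\ge n_0$. As in Step 2, $b_1(m)\le b_2(t)/2+2^{\varepsilon_0t/2-m}$ for all $m\ge1$. Also,

$$\mathbb E\,2^{-A_t}=\tfrac12\prod_{s<t}(1-p_s/2)\le e^{-\varepsilon_0t/2}.$$

Since $(1-\ln2)/2>\frac1{12}$, we get $R_1(t)\le b_2(t)/2+e^{-\varepsilon_0t/12}<\frac34b_2(t)$. Finally, $R_2(t)\ge b_2(t)$. ∎

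**HardMax.** *Let $f$ equal $0$, $\frac12$ and $1$ at negative, zero and positive arguments respectively. Assume, as in [1], that the arms' posterior means are almost surely distinct. Let algorithm 1 always play the arm of highest posterior mean. Let algorithm 2, not necessarily monotone, first deviate from this rule with positive probability at step $k$. Then $p_t=1$ for all $t\ge k$.*

*Proof.* Algorithm 1's expected reward at step $n$ is $\mathbb E\max_a\mathbb E[\mu_a\mid H_n]$, where $H_n$ is its history. This is non-decreasing in $n$ by Jensen's inequality, so $b_1$ is non-increasing.

The algorithms agree before step $k$, so $b_1(n)=b_2(n)$ for $n<k$, and they enter step $k$ with identically distributed histories. There algorithm 1 plays the unique arm of highest posterior mean, and algorithm 2 with positive probability does not. Hence $b_1(k)<b_2(k)$.

By induction, $p_t=\frac12$ for $t<k$, so $A_k=B_k\le k$. Now let $t\ge k$, and suppose inductively that $p_s=1$ for $k\le s<t$. Then $A_t\ge B_t=B_k$, so

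$$\Delta_t\ge\mathbb E\big[b_2(B_k)-b_1(B_k)\big]=2^{1-k}\big(b_2(k)-b_1(k)\big)>0.$$

Thus $p_t=1$. ∎
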